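\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\OM}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
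\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Thin obstacles and vanishing viscosity]{A thin obstacle is not removable in the vanishing viscosity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes equations outside an obstacle of thickness $\eps$ which shrinks to a point (in 2D or 3D) or to a curve (in 3D), while the viscosity $\nu$ tends to zero. The initial data converge in $L^2$ to those of a smooth Euler flow and the forces tend to zero in $L^1(L^2)$. We prove that the obstacle disappears in every such limit if and only if the Euler flow is tangent to the curve, or vanishes at the point. Otherwise, an arbitrarily thin obstacle can change the flow by an amount of order one. We also show that it does disappear when $\eps\leq c\,\nu|\ln\nu|$, so the local Reynolds number may tend to infinity.
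\end{abstract}

\maketitle

\section{Introduction}

A fluid of fixed viscosity does not feel a material point \cite{ILL06,IK}, nor a material curve in dimension three \cite{Lac}. This article is about the uniformity of these results with respect to the viscosity. Throughout, $\Cc$ is either a point of $\R^N$, $N\in\{2,3\}$, or a smooth simple closed curve of $\R^3$. We denote its codimension by $m\in\{2,3\}$ and we set
\[
r(x):=\dist(x,\Cc),\qquad \Cc_\eps:=\{r\leq\eps\},\qquad \OM_\eps:=\R^N\setminus\Cc_\eps .
\]
On an exterior domain $\OM$, typically $\OM=\OM_\eps$, we consider the Navier-Stokes equations with the no-slip condition:
\begin{equation}\label{NS}
\pd_tu+u\cdot\na u-\nu\Delta u+\na p=f,\qquad \diver u=0,\qquad u|_{\pd\OM}=0 .
\end{equation}
We compare their solutions with a fixed solution $v$ of the Euler equations in the full space,
\begin{equation}\label{euler}
\pd_tv+v\cdot\na v+\na q=0,\qquad \diver v=0\qquad\text{in }[0,T]\times\R^N,
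\end{equation}
which belongs to $C^\infty([0,T];H^k(\R^N))$ for all $k$.

{\it Our goal is to decide whether $u$ has to converge to $v$ when $\eps$ and $\nu$ tend to zero together.}

\subsection{Leray solutions}

Let $V(\OM)$ be the set of divergence free fields in $C_c^\infty(\OM)$, and let $\Hc(\OM)$ and $\Vc(\OM)$ be its closures in $L^2$ and in $H^1$. The Leray projection $\Pb_\OM$ is the orthogonal projection of $L^2(\OM)$ onto $\Hc(\OM)$. Its kernel consists of the gradients which belong to $L^2(\OM)$. Functions on $\OM$ are extended by zero, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ denote the norm and the scalar product of $L^2(\R^N)$.

\begin{definition}
Let $u_0\in\Hc(\OM)$ and $f\in L^1(0,T;L^2(\OM))$. A Leray solution of \eqref{NS} is a field $u\in C_w([0,T];\Hc(\OM))\cap L^2(0,T;\Vc(\OM))$ such that, for all $t\in[0,T]$ and $\psi\in C^1([0,T];\Vc(\OM))$,
\begin{gather*}
\langle u,\psi\rangle(t)-\langle u_0,\psi(0)\rangle=\int_0^t\Bigl(\langle u,\pd_t\psi+u\cdot\na\psi\rangle-\nu\langle\na u,\na\psi\rangle+\langle f,\psi\rangle\Bigr),\\
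\frac12\|u(t)\|^2+\nu\int_0^t\|\na u\|^2\leq\frac12\|u_0\|^2+\int_0^t\langle f,u\rangle .
\end{gather*}
\end{definition}

Such solutions exist for all data (see \cite[Chap. III]{Temam}). We measure the distance between the data of \eqref{NS} and those of \eqref{euler} by
\[
\delta:=\|u_0-v(0)\|+\|f\|_{L^1(0,T;L^2)} .
\]

\begin{definition}\label{def adm}
A sequence of Leray solutions $u^n$ on $\OM_{\eps_n}$, with viscosities $\nu_n$, is admissible if $\eps_n\to0$, $\nu_n\to0$ and $\delta_n\to0$.
\end{definition}

The condition $\delta_n\to0$ is the usual setting of the inviscid limit in the energy space, see Kato \cite{Kato} and Vasseur and Yang \cite{VY}. Without obstacle, it implies that $u^n\to v$ in $L^\infty(0,T;L^2)$. Hence a failure of convergence can only be caused by the obstacle.

\subsection{Main results}

The joint limit was first studied by Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILL09}, for an obstacle shrinking homothetically to a point. They proved the convergence when $\eps\leq c\nu$ with a small constant $c$, that is when the Reynolds number of the obstacle is small. A condition of the same type appears in the extensions to porous media \cite{LM} and to inhomogeneous fluids \cite{HS}; see also the survey \cite{MM}. In Section \ref{sect stab}, we show that this Reynolds number can be arbitrarily large, and can even grow logarithmically.

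\begin{theorem}\label{main 1}
Let $\alpha\in(0,1/2)$ and $H>0$. There exist $c,C>0$, depending on $\alpha,H,\Cc,v,T$, with the following property. Assume that
\[
0<\nu\leq c,\qquad 0<\eps\leq c\,\nu|\ln\nu|,
\]
and let $K\subset\Cc_\eps$ be a compact set such that $d:=\dist(\cdot,K)$ verifies
\begin{equation}\label{hardy}
\int_{\{d<\eps\}}\frac{|w|^2}{d^2}\leq H\|\na w\|^2\qquad\forall w\in C_c^\infty(\R^N\setminus K).
\end{equation}
Then every Leray solution on $\R^N\setminus K$ verifies $\sup_{[0,T]}\|u-v\|\leq C(\delta+\nu^\alpha)$.
\end{theorem}

The Hardy inequality \eqref{hardy} holds uniformly in $\eps$ for $K=\Cc_\eps$, and for a fixed Lipschitz obstacle shrinking homothetically.

The drag of a body of thickness $\eps$ at large Reynolds number is expected to be of order $\eps^{m-1}$. One could therefore believe that no relation between $\eps$ and $\nu$ is needed. The removability of a point for 2D ideal flows with bounded vorticity and zero circulation \cite{ILL03} suggests the same. Our main result says that this is false for {\it every} flow which crosses $\Cc$. We say that $v(t)$ is {\it tangent} to $\Cc$ if $v(t,x)$ is tangent to $\Cc$ at all $x\in\Cc$. When $\Cc$ is a point, this means that $v(t)$ vanishes there.

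\begin{theorem}\label{main 2}
Assume that $v(t_0)$ is not tangent to $\Cc$, for some $t_0\in[0,T)$. Then there exist $c>0$, $t_1\in(0,T-t_0)$ and, for all small $\eps$, a number $\nu_0(\eps)>0$ and a smooth field $u^\eps$ on $[0,t_0+t_1]\times\overline{\OM_\eps}$ with the following properties.
\begin{itemize}
\item For every $\nu\in[0,\nu_0(\eps)]$, $u^\eps$ is a classical finite energy solution of \eqref{NS} on $\OM_\eps$ with a force $f^{\eps,\nu}$, and
\[
\|u^\eps(0)-v(0)\|+\sup_{\nu\leq\nu_0(\eps)}\|f^{\eps,\nu}\|_{L^\infty(0,t_0+t_1;L^2)}\to0\quad\text{as }\eps\to0.
\]
\item For all $t\in[t_0,t_0+t_1]$,
\begin{gather*}
\liminf_{\eps\to0}\|u^\eps(t)-v(t)\|^2\geq c\,(t-t_0)^m,\\
\liminf_{\eps\to0}\,\langle v(t)-u^\eps(t),v(t)\rangle\geq c\,(t-t_0)^m .
\end{gather*}
\end{itemize}
\end{theorem}

Thus even the weak convergence fails. Moreover, the force exerted by the fluid on the obstacle does not tend to zero (Remark \ref{rem drag}). The next theorem shows that both the geometric assumption and the exponent $m$ are optimal.

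\begin{theorem}\label{main 3}
Every admissible sequence converges to $v$ in $L^\infty(0,T;L^2)$ if and only if $v(t)$ is tangent to $\Cc$ for all $t\in[0,T]$. In this case, for all small $\eps$ and $\nu$, every Leray solution on $\OM_\eps$ verifies
\begin{equation}\label{tangent rate}
\sup_{[0,T]}\|u-v\|\leq C(\delta+\sqrt\eps+\sqrt\nu).
\end{equation}
For a general $v$, every admissible sequence verifies, for all small $t$,
\begin{equation}\label{upper}
\limsup_{n\to\infty}\|u^n(t)-v(t)\|^2\leq Ct^m .
\end{equation}
\end{theorem}

Let us make clear what is not proved. The forces in Theorem \ref{main 2} tend to zero but are not equal to zero, and we do not estimate $\nu_0(\eps)$. We do not know if the logarithm in Theorem \ref{main 1} is optimal, nor what happens beyond it when $f=0$.

The proof of Theorem \ref{main 2} has two parts. In Section \ref{sect drag} we observe that a Reynolds stress can carry a force $F$ from the obstacle to the fluid at distance $\rho$, with an energy of order $F\rho$, however thin the obstacle is. In a time $t$ this force takes an energy of order $Ft$ from the stream. For $\rho\ll t$ the stress pays for itself, and it can grow from nothing.

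The difficulty is to produce this stress with a smooth flow. Convex integration \cite{DLS} produces weak solutions, whose smooth approximations solve the equations only up to an error which is small in a negative norm. In Section \ref{sect ribbon} we obtain an error which is small in $L^2$. We use a single thin ribbon of fluid, which slides very fast in its own tangent direction and exchanges energy with the mean flow through the strain. The key fact is that such a ribbon can be steered at almost no cost. Generating a stress as a time average along the path of one fast structure is an idea of Bru\`e, Colombo and Kumar \cite{BCK}, who use a vortex dipole. The relaxation of fast oscillating forces is used as in \cite{AS,CL}. Shnirelman \cite{Shn} studied the related problem of connecting steady ideal flows by perturbations of small energy.

\medskip
{\it Notation:} we write $\Ec(u):=\pd_tu+u\cdot\na u$. We fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. In dimension two, a vector potential is a stream function times $e_3$. We fix $r_0>0$ such that $\{r<r_0\}$ is a tubular neighborhood of $\Cc$. There, any smooth divergence free field is the curl of a smooth potential which vanishes on $\Cc$ (Appendix \ref{app pot}). The potential of $v$ is denoted by $A$.

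\section{Stability in the energy space}\label{sect stab}

\subsection{The relative energy}

\begin{lemma}\label{stab}
Let $\nu\leq1$ and let $b$ be such that $\tilde v:=v-b$ is Lipschitz and belongs to $C^1([0,T];\Vc(\OM))$. Set $Z:=\pd_tb+\diver(v\otimes v-\tilde v\otimes\tilde v)$. Assume that there exist $\Gamma\geq1$ and $\eta>0$ such that, for all $t$ and all $w\in\Vc(\OM)$,
\begin{gather}
\int|\na b||w|^2\leq\Gamma\|w\|^2+\frac\nu4\|\na w\|^2,\label{H1}\\
\|b\|^2+\frac\nu\Gamma\|\na b\|^2\leq\eta^2,\qquad |\langle Z,w\rangle|\leq\eta\bigl(\Gamma\|w\|+\sqrt{\Gamma\nu}\,\|\na w\|\bigr).\label{H2}
\end{gather}
Then every Leray solution on $\OM$ verifies $\|u(t)-v(t)\|\leq Ce^{C\Gamma t}(\delta+\eta+\sqrt\nu)$, where $C$ depends only on $v$.
\end{lemma}

\begin{proof}
Let $w=u-\tilde v$. We have $\Ec(\tilde v)=-\na q-Z$. The energy inequality and the momentum equation with $\psi=\tilde v$ give
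\begin{multline*}
\frac12\|w(t)\|^2+\nu\int_0^t\|\na w\|^2\\
\leq\frac12\|w(0)\|^2+\int_0^t\Bigl(\langle f+Z,w\rangle-\langle w\cdot\na\tilde v,w\rangle-\nu\langle\na\tilde v,\na w\rangle\Bigr).
\end{multline*}
The last integrand is at most $\|f\|\|w\|+C\Gamma(\|w\|^2+\eta^2+\nu)+\frac34\nu\|\na w\|^2$, and $\|w(0)\|\leq\delta+\eta$. We conclude by the Gronwall lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main 1}}

We use the logarithmic cutoff introduced by Hopf \cite{Hopf}, inside a layer of width $\eps$. Let $\tilde d$ be a regularized distance to $K$ \cite[Chap. VI]{Stein}: it is smooth outside $K$, with $d\leq\tilde d\leq Cd$, $|\na\tilde d|\leq C$ and $|\na^2\tilde d|\leq C/d$. We set
\[
\Lambda:=\frac{1-2\alpha}8|\ln\nu|\geq1,\qquad \chi_\eps:=\chi\Bigl(2+\frac{\ln(\tilde d/\eps)}\Lambda\Bigr),\qquad b:=\curl(\chi_\eps A).
\]
Then $b=v$ near $K$, and $b$ is supported in $\{d\leq\eps\}\subset\Cc_{2\eps}$. This set has measure at most $C\eps^2$, and $|A|+|\pd_tA|\leq C\eps$ on it. For $j=1,2$ we have $|\na^j\chi_\eps|\leq C/(\Lambda d^j)$, and these derivatives vanish if $d\leq\eps e^{-\Lambda}/C$. Hence
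\[
|\na b|\leq C+\frac{C\eps}{\Lambda d^2},\qquad |b|+|\pd_tb|\leq Ce^\Lambda,\qquad|\na b|\leq \frac{Ce^{2\Lambda}}\eps .
\]
By \eqref{hardy}, the first bound gives \eqref{H1} with $\Gamma=C$ as soon as $CH\eps/\Lambda\leq\nu/4$. This holds if $c$ is small. The other bounds give
\[
\|b\|+\|\pd_tb\|+\|v\otimes v-\tilde v\otimes\tilde v\|\leq C\eps e^{2\Lambda},\qquad\|\na b\|\leq Ce^{2\Lambda}.
\]
So \eqref{H2} holds with $\eta=Ce^{2\Lambda}(\sqrt\nu+\eps/\sqrt\nu)\leq C\nu^{(1+2\alpha)/4}|\ln\nu|\leq C\nu^\alpha$, and Lemma \ref{stab} ends the proof.

\subsection{Estimates without relation between $\eps$ and $\nu$}\label{sect uniform}

\begin{proof}[Proof of \eqref{upper}]
Fix $\rho<r_0/2$ and take $b=\curl(\chi(r/\rho)A)$. Then $|b|+|\pd_tb|+\rho|\na b|\leq C$, and the support of $b$ has measure at most $C\rho^m$. For $\eps,\nu<\rho$, Lemma \ref{stab} applies with $\Gamma=C/\rho$ and $\eta=C\rho^{m/2}$. We use its conclusion at time $t=\rho$.
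\end{proof}

\begin{proof}[Proof of \eqref{tangent rate}]
As $v$ is tangent to $\Cc$, Appendix \ref{app pot} gives
\[
A=\gamma\, r^2\na\varphi+A',\qquad |A'|+|\pd_tA'|\leq Cr^2,
\]
where $\gamma$ and $A'$ are smooth and $\varphi$ is an angle around the curve. The first term is absent if $\Cc$ is a point. Let $\ell:=\min(\eps,c\nu)$, with $c$ small. We set $b=v$ on $\Cc_\eps$, and $b=b_1+b_2$ on $\OM_\eps$, where
\begin{align*}
b_1&:=\curl\Bigl(\chi\Bigl(\frac{4r}{r_0}\Bigr)\gamma\,\eps^2\na\varphi+\chi\Bigl(\frac r{2\eps}\Bigr)A'\Bigr),\\
b_2&:=\curl\Bigl(\chi\Bigl(\frac{r-\eps}\ell\Bigr)\gamma\,(r^2-\eps^2)\na\varphi\Bigr).
\end{align*}
Then $b=v$ for $r\leq\eps+\ell$. Since $\curl\na\varphi=0$, we have $|b_1|+|\pd_tb_1|\leq C\eps^2/r$ and $|\na b_1|\leq C\eps^2/r^2$. Thus $\na b_1$ is bounded, and $b_1$, $\pd_tb_1$, $\na b_1$ are $\mathcal O(\eps)$ in $L^2(\OM_\eps)$.

The field $b_2$ is a corrector of Kato type \cite{Kato}. It verifies $|b_2|+|\pd_tb_2|+\ell|\na b_2|\leq C$ and is supported in $\{\eps\leq r\leq\eps+2\ell\}$, a set of measure at most $C\eps\ell$. The Poincar\'e inequality in this layer gives $\int|\na b_2||w|^2\leq C\ell\|\na w\|^2$, hence \eqref{H1} with $\Gamma=C$. Moreover $\nu\|\na b_2\|^2\leq C\nu\eps/\ell\leq C(\eps+\nu)$. In $\langle Z,w\rangle$ we integrate by parts only the quadratic terms containing $b_2$, and we get
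\[
|\langle Z,w\rangle|\leq C\eps\|w\|+C\sqrt{\eps\ell}\,\|\na w\|.
\]
So Lemma \ref{stab} applies with $\eta=C(\sqrt\eps+\sqrt\nu)$.
\end{proof}

\section{Smooth flows with a prescribed Reynolds stress}\label{sect ribbon}

This section is independent of the obstacle. Its goal is the following result, in which $E$ should be seen as the kinetic energy stored at small scales.

\begin{proposition}\label{real}
There exists $C_N>0$, depending only on $N\in\{2,3\}$, with the following property. Let $\OM\subset\R^N$ be open and connected, and let $\bar u$ be a smooth divergence free field on $[0,T]\times\R^N$. Let $R\in C_c^\infty([0,T]\times\OM)$ be a field of symmetric matrices and $E$ a function of $t$ such that
\begin{equation}\label{battery}
E'(t)=-\int R:\na\bar u\,dx,\qquad E(t)>C_N\|R(t)\|_{L^1}\qquad\forall t\in[0,T].
\end{equation}
Then, for any $\eta>0$, there exists a divergence free field $u$ such that $u-\bar u\in C_c^\infty([0,T]\times\OM)$ and, for all $t\in[0,T]$,
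\begin{gather}
\bigl\|\Pb_\OM\bigl(\Ec(u)-\Ec(\bar u)-\diver R\bigr)\bigr\|\leq\eta,\label{real1}\\
\|u-\bar u\|_{L^1}\leq\eta,\qquad\bigl|\,\|u-\bar u\|^2-2E\,\bigr|\leq\eta.\label{real2}
\end{gather}
\end{proposition}

It is enough to obtain these bounds with $C\eta$, for small $\eta$, where $C$ depends only on $\bar u,R,E$. We extend the data to a slightly larger time interval, keeping \eqref{battery}, and we perform Subsections \ref{sect loops} and \ref{sect traj} on it. We write the proof for $N=3$. For $N=2$, one simply omits the variables $a_2$ and $\sigma_2$.

We will choose, in this order, the length $L$ of a loop, the size $\ell\ll L$ of the ribbon, a motion $p_k$ of the loop, and the order of magnitude $\la$ of the speed of the ribbon. The thickness of the ribbon will be of order $\la^{-2}$.

\subsection{Decomposition of the stress into loops}\label{sect loops}

Let $\gamma_0:\R/\Z\to\R^N$ be an ellipse of length one in the plane $(e_1,e_2)$, centered at $0$ and parametrized counterclockwise by arclength. We take it elongated enough, so that the traceless matrix
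\[
M:=\int_0^1\gamma_0'\otimes\gamma_0'-\frac IN
\]
is not zero. Let $M_Q:=QMQ^T$, and let $dQ$ be the Haar probability measure of $SO(N)$. This group acts irreducibly on the traceless symmetric matrices. Hence there exists $c_0>0$ such that
\[
\int M_Q\,dQ=0,\qquad\int(S:M_Q)M_Q\,dQ=c_0S^\circ
\]
for any symmetric $S$, where $S^\circ$ is its traceless part. We set $C_N:=|M|/(2c_0)$.

Let $O\Subset\OM$ be a connected open set containing the spatial support of $R$. By \eqref{battery}, there exists $\varrho\in C_c^\infty([0,T]\times O)$ with $\varrho\geq C_N|R|/E$ and $\int\varrho\,dx=1$. Then
\[
\mu(t,x,Q):=\varrho(t,x)+\frac{R(t,x):M_Q}{2c_0E(t)}
\]
is, for each $t$, a probability density on $\Pc:=\overline O\times SO(N)$.

Let $0<\ell<L$ and let $h\in C_c^\infty(\R^{N-1})$ be non-negative, of integral one, and supported in $\{|\sigma|\leq\ell\}$. We define
\begin{multline*}
R_h(t,x):=2E(t)\iiint\mu\bigl(t,x-Q(L\gamma_0(\varsigma)+\sigma_2e_3),Q\bigr)\\
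\times Q\gamma_0'(\varsigma)\otimes Q\gamma_0'(\varsigma)\,h(\sigma)\,d\sigma\,d\varsigma\,dQ,
\end{multline*}
and we define $R_0$ by the same formula without the term $\sigma_2e_3$. Both are equal to $R^\circ+2E\varrho I/N+\mathcal O(L)$ in $C^1$, uniformly in $h$. We also set
\begin{equation}\label{ebar}
\bar e(t):=\sqrt{2E(0)}\,\exp\Bigl(-\int_0^t\frac1{2E}\int R_0:\na\bar u\,dx\,dt'\Bigr).
\end{equation}
As $\diver\bar u=0$, \eqref{battery} gives $\bar e^2=2E+\mathcal O(L)$. We can thus fix $L<\frac12\dist(O,\R^N\setminus\OM)$ such that, for any $h$ as above,
\begin{equation}\label{choice L}
|\bar e^2-2E|+\Bigl\|\Pb_\OM\diver\Bigl(\frac{\bar e^2}{2E}R_h-R\Bigr)\Bigr\|\leq\eta\qquad\text{on }[0,T].
\end{equation}

We now introduce coordinates $(a,y)=(a_1,a_2,y)$ around the loop. To {\it normalize} a chart with Jacobian $J(a,y)\neq0$ will mean to replace the coordinate $y$ by $\int_0^y|J(a,y')|\,dy'$. The new chart preserves the volume and is unchanged on $\{y=0\}$. Let $\kappa(a_1)>0$ and $\mathbf n_0(a_1)$ be the curvature and the inner normal of the ellipse $L\gamma_0(a_1/L)$. Let $Y$ be obtained by normalizing
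\[
(a,y)\mapsto L\gamma_0(a_1/L)+a_2e_3+y\,\mathbf n_0(a_1).
\]
For $L'\ll L$, it is an embedding of $(\R/L\Z)\times[-L',L']^{N-1}$ into $B(0,L)$, and $\pd_yY=\mathbf n_0$ on $\{y=0\}$. For $p=(x,Q)\in\Pc$ we set $Y_p:=x+QY$. We assume that $\ell<L'$, and we fix $\zeta\in C_c^\infty((-L',L'))$ equal to $1$ near $0$.

The following field will be the force needed by a ribbon located at the abscissa $\theta\in\R/L\Z$ of the loop $p$. In the coordinates given by $Y_p$, with $h=h(a_1-\theta,a_2)$ and $\zeta=\zeta(y)$, we set
\begin{equation}\label{def F}
F_{p,\theta}:=\Pb_\OM\Bigl[\one_{\{y>0\}}\Bigl(-\pd_1h\,\zeta'\,\pd_1Y_p+\pd_1^2h\,\zeta\,\pd_yY_p-\na(\kappa h\zeta)\Bigr)\Bigr].
\end{equation}
Here $\na$ is the gradient in the physical variables. The map $(p,\theta)\mapsto F_{p,\theta}$ is continuous with values in $\Hc(\OM)$. For a function $\Psi$ of $(p,\theta)$, we write
\[
[\Psi](t):=\frac1L\int_\Pc\int_0^L\Psi_{p,\theta}\,\mu(t,p)\,d\theta\,dp .
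\]

\begin{lemma}\label{mean F}
We have $2E\,[F]=\Pb_\OM\diver R_h$.
\end{lemma}

\begin{proof}
The first two terms in \eqref{def F} have zero mean in $\theta$. For $\psi\in V(\OM)$, the third one gives
\[
-\int_{\{y>0\}}\na(\kappa h\zeta)\cdot\psi=\int_{\{y=0\}}h\,\kappa\, Q\mathbf n_0\cdot\psi(Y_p)\,da=\int_{\{y=0\}}h\,\pd_1^2Y_p\cdot\psi(Y_p)\,da .
\]
After averaging in $\theta$, the factor $h$ no longer depends on $a_1$. We integrate by parts in $a_1$ and then integrate against $2E\mu$. The result is $-\int R_h:\na\psi$.
\end{proof}

We use the density of $V(\OM)$ in $\Hc(\OM)$ and a partition of unity in $(p,\theta)$. This gives $\tilde F_{p,\theta}$, a finite combination of fixed elements of $V(\OM)$ with smooth coefficients, such that
\begin{equation}\label{F tilde}
\|\tilde F_{p,\theta}-F_{p,\theta}\|\leq\eta\qquad\forall(p,\theta).
\end{equation}

\subsection{The trajectory of the ribbon}\label{sect traj}

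There exist smooth paths $p_k:[0,T]\to\Pc$ such that, for any continuous function $\Psi$,
\begin{equation}\label{chatter}
\int_0^t\Psi(t',p_k(t'))\,dt'\to\int_0^t\int_\Pc\Psi(t',p)\mu(t',p)\,dp\,dt'
\end{equation}
as $k\to\infty$, uniformly in $t$. Indeed, we cut $[0,T]$ into $k$ equal intervals. On each of them we approximate $\mu$ by a finite convex combination of Dirac masses, and we stay at each atom for a time proportional to its weight. As $O\times SO(N)$ is connected, we can travel between the atoms during a fraction $1/k$ of the time.

We write $p(t)=p_k(t)$ and we introduce the large parameter $\la$. From now on, the constants in $\mathcal O(\la^j)$ may depend on $L$, $h$, $\tilde F$ and $k$, but not on $\la$ or $t$. We denote by $o(1)$ a quantity which tends to zero, uniformly in $t$, when first $\la\to\infty$ and then $k\to\infty$.

Let $c(t,\theta):=Y_{p(t)}(\theta,0,0)$ be the moving loop. We define $\theta(t)$ by
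\begin{equation}\label{ode}
\ddot\theta=\dot\theta\,G(t,\theta),\qquad G:=\pd_\theta^2c\cdot\bigl(\bar u(t,c)-\pd_tc\bigr),
\end{equation}
with $\theta(0)=0$ and $\dot\theta(0)=\la\sqrt{2E(0)}$. Then
\[
e(t):=\frac{\dot\theta(t)}\la=\sqrt{2E(0)}\,\exp\int_0^tG(t',\theta(t'))\,dt'
\]
is bounded from above and from below independently of $\la$, and $e^{(j)}=\mathcal O(\la^{j-1})$ for $j\geq1$. If $\Psi(t,\theta)$ is smooth and $L$-periodic with zero mean in $\theta$, an integration by parts gives
\begin{equation}\label{average}
\int_0^t\Psi(t',\theta(t'))\,dt'=\mathcal O(1/\la).
\end{equation}
Since $|\pd_\theta c|=1$, the mean of $G$ in $\theta$ is $-L^{-1}\int_0^L(\pd_\theta c\otimes\pd_\theta c):\na\bar u(t,c)\,d\theta$. It depends on $(t,p(t))$ but not on $\dot p$. Therefore \eqref{average}, \eqref{chatter} and \eqref{ebar} give
\begin{equation}\label{e conv}
e=\bar e+o(1).
\end{equation}

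The flow around the ribbon will be
\[
U(t):=\bar u(t)-\int_0^t\Bigl(e^2\tilde F_{p,\theta}-\bar e^2[\tilde F]\Bigr)(t')\,dt' .
\]
It is divergence free, and $U-\bar u$ stays in a fixed finite dimensional subspace of $V(\OM)$. By \eqref{e conv}, \eqref{average} and \eqref{chatter}, we have $U-\bar u=o(1)$ in this subspace. Hence
\begin{equation}\label{eq U}
\Ec(U)=\Ec(\bar u)-e^2\tilde F_{p,\theta}+\bar e^2[\tilde F]+o(1)\quad\text{in }L^2 .
\end{equation}
Moreover $\pd_t^jU=\mathcal O(\la^{j-1})$ for $j\geq1$, locally in space and with all space derivatives.

The center of the ribbon will be $X(t):=c(t,\theta(t))$. Let $s(t):=\int_0^t|\dot X|$, and let $\gamma$ be the arclength parametrization of this trajectory, so that $X(t)=\gamma(s(t))$. All the derivatives of $t$ as a function of $\theta$ are $\mathcal O(1/\la)$. Thus, for any $j$,
\begin{equation}\label{track}
\gamma(s(t)+\cdot)=c(t,\theta(t)+\cdot)+\mathcal O(1/\la)\quad\text{in }C^j([-L,L]).
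\end{equation}
Using \eqref{ode} and $|\pd_\theta c|=1$, we compute
\[
\dot X\cdot\ddot X=\dot\theta\,\ddot\theta+\dot\theta^2\,\pd_\theta^2c\cdot\pd_tc+\mathcal O(\la)=\dot\theta^2\,\pd_\theta^2c\cdot\bar u(t,X)+\mathcal O(\la).
\]
Therefore
\begin{equation}\label{speed}
\dot s=\la e+\mathcal O(1),\qquad\ddot s=\dot s\,\gamma''(s)\cdot\bar u(t,\gamma(s))+\mathcal O(1).
\end{equation}

\subsection{Construction of the flow}

We first need a surface along $\gamma$ on which the ribbon can slide with a purely normal acceleration. Let $(\mathbf t,\mathbf n,\mathbf b)$ be the Frenet frame of $\gamma$, and let $\omega$ be its torsion divided by its curvature. By \eqref{track}, $\omega=\mathcal O(1/\la)$ with all its derivatives. We use the rectifying developable
\[
S(a):=\gamma(\varsigma)+a_2\bigl(\mathbf b+\omega\,\mathbf t\bigr)(\varsigma),\qquad\text{where }a_1=\varsigma+a_2\,\omega(\varsigma).
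\]
The Frenet formulas give $(\mathbf b+\omega\mathbf t)'=\omega'\mathbf t$, hence $\pd_1S=\mathbf t(\varsigma)$ and $\pd_2S=\mathbf b(\varsigma)$. In particular
\begin{equation}\label{isom}
\pd_iS\cdot\pd_jS=\delta_{ij},\qquad\pd_1^2S\cdot\pd_iS=0 .
\end{equation}
For $N=2$ we just take $S=\gamma$.

Next, we let this surface be carried by the ambient fluid. Let $\Phi_{t,t'}$ be the flow of $U$ from time $t'$ to time $t$, and let $t_*$ be the inverse function of $s$. The chart
\[
(a,y)\mapsto\Phi_{t,t_*(a_1)}\bigl(S(a)+y\,\mathbf n(\varsigma)\bigr)
\]
has a Jacobian independent of $t$, because $\diver U=0$. We normalize it and call the result $\Xi(t,a,y)$. Then $\Xi(t,\cdot)$ preserves the volume and
\begin{equation}\label{material}
\pd_t\Xi=U(t,\Xi).
\end{equation}
We set $\sigma:=(a_1-s(t),a_2)$ and we only use $\Xi$ in the box $|\sigma_1|,|\sigma_2|,|y|\leq L'$. There, $t_*(a_1)-t=\sigma_1/\dot s(t)+\mathcal O(\la^{-2})$ with all its derivatives in $a_1$. Together with the bounds on $\pd_t^jU$ and \eqref{track}, this gives
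\begin{align}
\Xi(t,a,0)&=S(a)-\frac{\sigma_1}{\dot s}\,U(t,S(a))+\mathcal O(\la^{-2}),\label{Xi1}\\
\Xi(t,a,y)&=Y_{p(t)}(\theta(t)+\sigma_1,\sigma_2,y)+\mathcal O(\la^{-1}),\label{Xi2}
\end{align}
with all the derivatives in $(a,y)$. In particular, for $\la$ large, $\Xi(t,\cdot)$ embeds the box in $\OM$.

The ribbon is the set $\{0<z<h(\sigma)\}$, where $z:=\la^2y$. Its boundary is a vortex sheet, which we smooth by the next lemma. The proof is given in Appendix \ref{app profile}.

\begin{lemma}\label{profile}
Let $z_0:=1+\max h$. There exists a sequence of smooth functions $g(\sigma,z)$ such that, with $\Dc:=(\pd_zg-1)\pd_1-\pd_1g\,\pd_z$:
\begin{itemize}
\item $g=0$ if $z\leq-z_0$ or $\sigma\notin\supp h$, and $g=h(\sigma)$ if $z\geq z_0$;
\item $\pd_zg$, $\pd_1g$ and $\Dc\pd_1g$ are uniformly bounded;
\item $\pd_zg\to\one_{\{0<z<h\}}$ and $\Dc\pd_zg\to0$ in $L^2(d\sigma\,dz)$.
\end{itemize}
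\end{lemma}

For each $\la$, we choose $g$ such that the two errors in the last point are less than $\la^{-2}$. In the coordinates $(a,y)$, we define the divergence free field $W=(W^1,0,W^y)$ by
\[
W^1:=\dot s\,\pd_y\psi,\qquad W^y:=-\dot s\,\pd_1\psi,\qquad\psi:=\la^{-2}g(\sigma,\la^2y)\,\zeta(y).
\]
Finally we set
\[
u:=U+(D\Xi\,W)\circ\Xi^{-1}.
\]
The second term is smooth, divergence free and compactly supported in $\OM$. We have $W=\dot s\,\pd_zg\,e_1+\mathcal O(1/\la)$ and $\int h=1$. Hence
\[
\|u-U\|_{L^1}=\mathcal O(1/\la),\qquad\|u-U\|^2=e^2+o(1).
\]
With \eqref{e conv} and \eqref{choice L}, this proves \eqref{real2}.

\subsectio n{Estimate of the force}

The trajectories of $u$ are the images by $\Xi(t,\cdot)$ of those of $W$. Differentiating them twice and using \eqref{material}, we see that $\Nc:=\Ec(u)-\Ec(U)$ is given in the chart by
\begin{equation}\label{accel}
\Nc=D^2\Xi(W,W)+2\,DU\,D\Xi\,W+D\Xi\,\bigl(\pd_tW+W\cdot\na_{a,y}W\bigr).
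\end{equation}
It vanishes outside the chart and for $z\leq-z_0$.

For $z\geq z_0$ we have $\psi=\la^{-2}h\zeta$ and $W=\mathcal O(1/\la)$. The only term of order one comes from $\pd_tW$, and
\begin{equation}\label{outer}
\Nc=e^2\bigl(-\pd_1h\,\zeta'\,\pd_1\Xi+\pd_1^2h\,\zeta\,\pd_y\Xi\bigr)+\mathcal O(1/\la).
\end{equation}

For $|z|\leq z_0$ we have $\zeta=1$, and $\pd_t+W\cdot\na_{a,y}$ acts on functions of $(\sigma,z)$ as $\dot s\,\Dc$. So
\begin{align*}
(\pd_t+W\cdot\na_{a,y})W^1&=\ddot s\,\pd_zg+\dot s^2\,\Dc\pd_zg,\\
(\pd_t+W\cdot\na_{a,y})W^y&=-\la^{-2}\bigl(\ddot s\,\pd_1g+\dot s^2\,\Dc\pd_1g\bigr)=\mathcal O(1).
\end{align*}
This region has measure $\mathcal O(\la^{-2})$, so the bounded terms are $\mathcal O(1/\la)$ in $L^2$. By the choice of $g$, we obtain there
\begin{equation}\label{inner}
\Nc=\one_{\{0<z<h\}}\,\Ac+\mathcal O_{L^2}(1/\la),\qquad\Ac:=\bigl(\dot s^2\pd_1^2\Xi+2\dot s\,DU\,\pd_1\Xi+\ddot s\,\pd_1\Xi\bigr)\big|_{y=0}.
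\end{equation}
The acceleration $\Ac$ is of order $\la^2$, whereas we can only afford terms which are small compared with $\la$. Since $y=\mathcal O(\la^{-2})$ in the ribbon, we can write there
\[
\Ac=(\Ac\cdot\pd_y\Xi)\na y+\sum_i(\Ac\cdot\pd_i\Xi)\na a_i+\mathcal O(1),
\]
where the scalar products are evaluated at $y=0$.

\medskip
{\it The normal part is balanced by the pressure.} Consider the compactly supported Lipschitz function
\[
\Pi:=\la^{-2}(\Ac\cdot\pd_y\Xi)\,\min(z_+,h)\,\zeta(y).
\]
By \eqref{Xi2}, $\la^{-2}\Ac\cdot\pd_y\Xi=e^2\kappa(\theta+\sigma_1)+\mathcal O(1/\la)$ in $C^1$. Hence $\na\Pi$ is equal to $0$ for $z<0$, to $(\Ac\cdot\pd_y\Xi)\na y+\mathcal O(1)$ in the ribbon, and to $e^2\na(\kappa h\zeta)+\mathcal O(1/\la)$ for $z>h$. We subtract $\na\Pi$ from \eqref{outer} and \eqref{inner}, and we use \eqref{Xi2} and \eqref{def F}. We get
\begin{equation}\label{PN}
\Pb_\OM\Nc=e^2F_{p,\theta}+\Pb_\OM\Bigl(\one_{\{0<z<h\}}\sum_i(\Ac\cdot\pd_i\Xi)\na a_i\Bigr)+o(1)\quad\text{in }L^2 .
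\end{equation}

\medskip
{\it The tangential part is small.} In this paragraph, $C_L$ and the constants in $\mathcal O_L$ depend only on $L,\bar u,R,E$. In particular they do not depend on $\ell$, $h$ or $k$. The estimates hold when $k$ and then $\la$ are large enough, so that $\|U-\bar u\|_{C^2}\leq1$ and $\bar e/2\leq e\leq2\bar e$. For $|\sigma|\leq\ell$ and $y=0$, \eqref{Xi1} gives
\begin{gather*}
\pd_i\Xi=\pd_iS-\delta_{i1}\frac U{\dot s}+\mathcal O_L\Bigl(\frac\ell\la\Bigr),\qquad
\pd_1^2\Xi=\pd_1^2S-\frac2{\dot s}DU\,\pd_1S+\mathcal O_L\Bigl(\frac\ell\la\Bigr).
\end{gather*}
The terms containing $DU$ cancel in $\Ac$, and
\[
\Ac=\dot s^2\pd_1^2S+\ddot s\,\pd_1S+\mathcal O_L(\ell\la).
\]
Thanks to \eqref{isom}, we find
\[
\Ac\cdot\pd_i\Xi=\delta_{i1}\Bigl(\ddot s-\dot s\,\gamma''(s)\cdot U(t,\gamma(s))\Bigr)+\mathcal O_L(\ell\la).
\]
By \eqref{speed}, the first term is $\la\,o(1)$. The ribbon has volume $\la^{-2}$, so the second term on the right hand side of \eqref{PN} has a norm at most $C_L\ell+o(1)$.

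\medskip
Putting together \eqref{eq U} and \eqref{PN}, we have, up to an error of norm at most $C_L\ell+o(1)$,
\begin{multline*}
\Pb_\OM\bigl(\Ec(u)-\Ec(\bar u)-\diver R\bigr)\\
=e^2(F_{p,\theta}-\tilde F_{p,\theta})+\bar e^2[\tilde F-F]+\bigl(\bar e^2[F]-\Pb_\OM\diver R\bigr).
\end{multline*}
By \eqref{F tilde}, Lemma \ref{mean F} and \eqref{choice L}, the right hand side has a norm at most $C\eta$. Having chosen $\ell\leq\eta/C_L$, we take $k$ and then $\la$ large. This gives \eqref{real1} and ends the proof of Proposition \ref{real}.

\section{Flow across a thin obstacle}\label{sect drag}

We now assume that $v(t_0)$ is not tangent to $\Cc$. We translate the time so that this happens at $t=0$ and the initial time is $-t_0$. Let $\zeta_0\in C_c^\infty((1,2))$ be non-negative and not identically zero. As $(t,\rho)\to0$, the quantity
\[
\rho^{-m}\int\zeta_0(r/\rho)\,(v(t)\cdot\na r)^2\,dx
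\]
tends to a positive multiple of $\int_\Cc|v^\perp(0)|^2$, where $v^\perp$ is the part of $v$ normal to $\Cc$. So it is bounded from below for $0<t,\rho\leq t_1$, if $t_1<\min(r_0/2,T-t_0)$ is small enough. We work on the interval $[-t_0,t_1]$.

\subsection{A stress which pays for itself}

Let $\beta\in(0,1)$ and $\tau>0$ be two small parameters. We set $\rho:=\beta t$ and we consider the smooth force
\[
j\,\na r,\qquad j:=-\bigl(1-\chi(t/\tau)\bigr)\frac{\beta^2}\rho\,\zeta_0\Bigl(\frac r\rho\Bigr)\,v\cdot\na r,
\]
with $j=0$ for $t\leq\tau$. Let $w$ be the smooth solution of the linearized Euler equations in $\R^N$:
\begin{equation}\label{lin}
\pd_tw+v\cdot\na w+w\cdot\na v+\na q'=j\,\na r,\qquad\diver w=0,\qquad w=0\text{ for }t\leq0 .
\end{equation}
In this subsection the constants are independent of $\beta$ and $\tau$, and $t\geq0$. As $\|j\|\leq C\beta^2\rho^{m/2-1}$, the energy estimate gives
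\begin{equation}\label{est w}
\|w(t)\|^2\leq C\beta^{m+2}t^m .
\end{equation}
The energy taken from the stream is $J(t):=-\langle v,w\rangle$. By \eqref{euler} and \eqref{lin}, $J'=-\int j\,v\cdot\na r\geq0$. The choice of $t_1$ then gives $c_1>0$ such that
\begin{equation}\label{est J}
c_1\beta^{m+1}\bigl(t^m-(2\tau)^m\bigr)\leq J(t)\leq C\beta^{m+1}t^m .
\end{equation}

Next we write the force as the divergence of a stress which rests on $\Cc$. Integrating along the normal rays, we solve
\[
\diver(\phi\,\na r)=-j\quad\text{in }\R^N\setminus\Cc,\qquad\phi=0\quad\text{for }r\geq2\rho .
\]
Explicitly, $\phi=\mathcal J^{-1}\int_r^\infty j\mathcal J\,dr'$, where $\mathcal J$ is the volume density in normal polar coordinates. Hence
\begin{equation}\label{est phi}
\|\phi\|_{L^1}\leq\int r|j|\,dx\leq C\beta^{m+2}t^m .
\end{equation}
As $(\na r\cdot\na)\na r=0$, the matrix $R_1:=\phi\,(\na r\otimes\na r-I)$ verifies
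\begin{equation}\label{R1}
\diver R_1=-j\,\na r-\na\phi,\qquad R_1\na r=0\qquad\text{in }\R^N\setminus\Cc .
\end{equation}

The costs \eqref{est w} and \eqref{est phi} contain one more power of $\beta$ than the gain \eqref{est J}. We can thus fix $\beta$, independently of $\tau$, such that for $E_0:=2c_1\beta^{m+1}(2\tau)^m$ we have
\begin{equation}\label{budget}
E_0+J-\frac12\|w\|^2\geq\frac{E_0}2+C_N\bigl(\|R_1\|_{L^1}+\|w\|^2\bigr)\qquad\text{on }[-t_0,t_1].
\end{equation}

\subsection{Proof of Theorem \ref{main 2}}

We first keep $\tau$ fixed. Now $o(1)$ denotes a quantity which tends to zero with $\eps$, uniformly in $t$. Let $\hat v:=v+w$, let $\hat A$ be its potential, and set
\[
\bar u:=\hat v-\curl\bigl(\chi(r/\sqrt\eps)\hat A\bigr),\qquad R_2:=\hat v\otimes\hat v-\bar u\otimes\bar u-w\otimes w .
\]
Then $\bar u$ vanishes for $r\leq\sqrt\eps$, and $\|\bar u-\hat v\|+\|\pd_t(\bar u-\hat v)\|=o(1)$. By \eqref{euler}, \eqref{lin} and \eqref{R1},
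\begin{equation}\label{ER}
\Ec(\bar u)+\diver(R_1+R_2)=\pd_t(\bar u-\hat v)-\na(q+q'+\phi)\qquad\text{in }\OM_\eps .
\end{equation}

We have to give a compact support to these two stresses. Let $\chi_1$ be a function of $r$ which vanishes near $\Cc_\eps$ and increases to $1$ in a very thin layer. Since $R_1\na\chi_1=0$, we have $\diver((1-\chi_1)R_1)=(1-\chi_1)\diver R_1$. This is $o(1)$ in $L^2(\OM_\eps)$ if the layer is thin enough.

For $R_2$, we use that $\Cc$ has zero capacity. The function
\[
\chi_2:=\chi(\eps|x|)\,\chi\Bigl(\frac{4\ln r}{\ln\eps}-1\Bigr)
\]
belongs to $C_c^\infty(\OM_\eps)$. Its second factor is equal to $1$ for $r\geq\sqrt\eps$, and the gradient of this factor is $\mathcal O(|\ln\eps|^{-1/2})$ in $L^2$. For $r\leq\sqrt\eps$, $R_2$ is the fixed smooth field $\hat v\otimes\hat v-w\otimes w$. At infinity it is equal to $-w\otimes w\in H^1$. Hence $\|\diver((1-\chi_2)R_2)\|=o(1)$.

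So $R:=\chi_1R_1+\chi_2R_2$ is smooth and compactly supported in $[-t_0,t_1]\times\OM_\eps$. With $\bar f:=\Pb_{\OM_\eps}(\Ec(\bar u)+\diver R)$, we have by \eqref{ER}
\[
\|\bar f\|=o(1),\qquad\|R\|_{L^1}\leq\|R_1\|_{L^1}+\|w\|^2+o(1).
\]
We define $E$ by $E(-t_0)=E_0$ and $E'=-\int R:\na\bar u$. As $\bar u\in\Hc(\OM_\eps)$, we have $(E+\frac12\|\bar u\|^2)'=\langle\bar f,\bar u\rangle$. Since $\|v\|$ is constant, it follows that
\begin{equation}\label{E final}
E=E_0+J-\frac12\|w\|^2+o(1).
\end{equation}
By \eqref{budget}, the condition \eqref{battery} is verified for small $\eps$.

Let $u^\eps$ be given by Proposition \ref{real} with $\OM=\OM_\eps$ and $\eta=\eps$. It is smooth and vanishes near the obstacle. For any $\nu\geq0$, it solves \eqref{NS} with
\[
f^{\eps,\nu}:=\Pb_{\OM_\eps}\Ec(u^\eps)-\nu\Delta u^\eps .
\]
We set $\nu_0(\eps):=\eps/(1+\sup_t\|u^\eps\|_{H^2})$. Then $\|f^{\eps,\nu}\|=o(1)$ uniformly for $\nu\leq\nu_0(\eps)$.

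The difference $u^\eps-\bar u$ is bounded in $L^2$ and tends to zero in $L^1$. So its scalar products with $v$ and $w$ tend to zero, and \eqref{real2} and \eqref{E final} give
\begin{equation}\label{end}
\langle v-u^\eps,v\rangle=J+o(1),\qquad\|u^\eps-v\|^2=2E_0+2J+o(1).
\end{equation}
Finally we let $\tau=\tau(\eps)$ tend to zero, slowly enough for the construction to apply and for all these errors to still tend to zero. Then $E_0\to0$. As $J(-t_0)=0$, the initial data converge in $L^2$. The lower bounds follow from \eqref{end} and \eqref{est J}, with $c=c_1\beta^{m+1}$. This ends the proof of Theorem \ref{main 2}.

\medskip

We can also complete the proof of Theorem \ref{main 3}, whose two estimates were established in Subsection \ref{sect uniform}. If $v$ fails to be tangent at some time, then by continuity it fails before the final time. We take the solution $u^\eps$ with $\nu=\nu_0(\eps)$, and we continue it as a Leray solution without force. Along $\eps_n\to0$, this is an admissible sequence which does not converge to $v$.

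\begin{remark}\label{rem drag}
Let $\mathcal T^\eps$ be the traction exerted on $\pd\Cc_\eps$ by the solution of Theorem \ref{main 2}. Multiplying \eqref{NS} by $v$, we get
\[
\frac d{dt}\langle u^\eps,v\rangle=\langle(u^\eps-v)\cdot\na v,u^\eps-v\rangle-\int_{\pd\Cc_\eps}\mathcal T^\eps\cdot v+o(1).
\]
By \eqref{end} and \eqref{est J}, we deduce that
\[
\liminf_{\eps\to0}\int_0^t\int_{\pd\Cc_\eps}\mathcal T^\eps\cdot v\geq ct^m-Ct^{m+1},
\]
which is positive for small $t>0$. So the drag stays of order one while the area of the obstacle tends to zero.
\end{remark}

\appendix

\section{Vector potentials near $\Cc$}\label{app pot}

Let $v$ be smooth and divergence free. If $N=2$, we take the stream function which vanishes at the point $\Cc$. It is $\mathcal O(r^2)$ if $v$ vanishes there.

If $N=3$, let $\pi(x)$ be the nearest point of $\Cc$ and let $H_\varsigma(x):=\pi(x)+\varsigma(x-\pi(x))$. We define $A$ on $\{r<r_0\}$ by
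\[
A(x)\cdot\xi:=\int_0^1\det\bigl(v(H_\varsigma(x)),\,x-\pi(x),\,DH_\varsigma(x)\xi\bigr)\,d\varsigma\qquad\forall\xi\in\R^3 .
\]
This is the homotopy operator of the Poincar\'e lemma, applied to the closed $2$-form $\det(v,\cdot,\cdot)$. The pullback of this form by $H_0=\pi$ is zero, because $\dim\Cc\leq1$. Hence $\curl A=v$. The field $A$ is smooth, linear in $v$, and vanishes on $\Cc$. If $v$ is tangent to $\Cc$, the formula gives
\[
A=\tfrac12\,v(\pi(x))\times(x-\pi(x))+\mathcal O(r^2).
\]
For a curve with unit tangent $\mathbf t$, let $(x_1,x_2)=(r\cos\varphi,r\sin\varphi)$ be the coordinates of $x-\pi(x)$ in a smooth, positively oriented, orthonormal frame of the normal plane. Then $r^2\na\varphi=x_1\na x_2-x_2\na x_1$ is smooth and equal to $\mathbf t\times(x-\pi(x))+\mathcal O(r^2)$. This gives the decomposition used in Subsection \ref{sect uniform}, with $\gamma=\frac12(v\cdot\mathbf t)\circ\pi$.

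\section{Proof of Lemma \ref{profile}}\label{app profile}

Let $B$ be the convolution of $z_+$ with an even non-negative mollifier supported in $[-\alpha,\alpha]$, where $\alpha\in(0,1)$ will tend to zero. We set
\[
g:=B(z)-B(z-h(\sigma)),\qquad H_0:=B'(z),\qquad H_1:=B'(z-h(\sigma)).
\]
The first point is clear. The derivatives $\pd_zg=H_0-H_1$ and $\pd_1g=H_1\pd_1h$ are bounded, and $\pd_zg\to\one_{\{0<z<h\}}$ in $L^2$. A direct computation gives
\[
\Dc H_0=-B''(z)\,H_1\,\pd_1h,\qquad\Dc H_1=B''(z-h)\,(1-H_0)\,\pd_1h .
\]
Both expressions vanish where $h\geq2\alpha$, because their first two factors are never nonzero together there.

As $h$ is non-negative and $C^2$, we have $|\na h|^2\leq Ch$. Thus $|\pd_1h|\leq C\sqrt\alpha$ where $h<2\alpha$, and $\pd_1h=0$ where $h=0$. Since $|B''|\leq C\alpha^{-1}\one_{[-\alpha,\alpha]}$, we obtain
\[
\|\Dc H_0\|_{L^2}^2+\|\Dc H_1\|_{L^2}^2\leq C\,\mathrm{meas}\{\sigma:\,0<h(\sigma)<2\alpha\}\to0 .
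\]
Finally, $\Dc\pd_1g=\pd_1h\,\Dc H_1+H_1(\pd_zg-1)\pd_1^2h$ is bounded by the same estimates.

\end{document}
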